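\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Eigenvector ergodization in coupled Ginibre matrices\\ by counting minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Disertori and Fyodorov determined how an eigenvector of two coupled $N\times N$ complex Ginibre
matrices divides its mass between the two blocks, at the spectral origin and as $N\to\infty$.
We give a short elementary proof of their theorem. One average over the unitary group and one use
of the Cauchy--Binet formula show that, for every $N$, the mean density of the mass is a Ces\`aro
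mean of a Bessel series with positive terms. The limit follows by monotone convergence. No
anticommuting variables or saddle-point estimates are needed. The same formula gives the eigenvalue
density at the origin for couplings of order $\sqrt N$, including the critical coupling.
\end{abstract}

\maketitle

\section{Introduction}

We consider the $2N\times2N$ random matrix $X$ and its right eigenvectors $v$, written in blocks as
\begin{equation}\label{eq:model}
X=\begin{pmatrix}G_1&c\,\one_N\\ d\,\one_N&G_2\end{pmatrix},\qquad
v=\begin{pmatrix}v_1\\ v_2\end{pmatrix},\qquad c,d\in\C\setminus\{0\}.
\end{equation}
Here $G_1,G_2$ are independent Ginibre matrices: their entries are independent standard complex
Gaussians, with density $\pi^{-1}e^{-|x|^2}$. For $\|v\|=1$, the masses $p_1=\|v_1\|^2$ and
$p_2=\|v_2\|^2=1-p_1$ record how the eigenvector is shared between the blocks. Disertori and Fyodorov
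\cite{DF} introduced this ensemble as a model of two interacting dissipative chaotic systems. Their
paper describes the physical background and the Hermitian counterparts of the problem.

Let $(z_k,v(k))$, $k=1,\dots,2N$, be the eigenvalues of $X$ and the corresponding unit eigenvectors.
The mean joint density $f_N$ of an eigenvalue and its mass $p_1$ is defined by
\[
\E\sum_{k=1}^{2N}\phi\big(z_k,\|v_1(k)\|^2\big)=\int_\C\int_0^1\phi(z,p_1)f_N(z,p_1)\,dp_1\,d^2z
\]
for measurable $\phi\ge0$. The mean eigenvalue density and the normalized joint probability density
(JPD) of the masses are then
\[
\mathcal D_N(z)=\int_0^1f_N(z,p_1)\,dp_1,\qquad
\pi_N(z,p_1,p_2)=\frac{f_N(z,p_1)}{\mathcal D_N(z)}\,\delta(p_1+p_2-1).
\]
Both $f_N$ and $\mathcal D_N$ have continuous versions (Section~\ref{sec:strategy}), and their values
at $z=0$ refer to these. Throughout we write
\begin{equation}\label{eq:ab}
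\rho=|cd|,\qquad a=|c|^2\,\frac{p_2}{p_1},\qquad b=|d|^2\,\frac{p_1}{p_2},
\end{equation}
and $I_n,K_n$ denote the modified Bessel functions. Our aim is a simple proof of the following result.

\begin{theorem}[Disertori--Fyodorov]\label{thm:main}
For fixed $c,d\neq0$,
\begin{align}
\lim_{N\to\infty}\pi_N(0,p_1,p_2)
&=\frac{e^{-a-b}}{p_1p_2}\Big[\rho\,I_1(2\rho)+\frac{a+b}{2}\,I_0(2\rho)\Big]\delta(p_1+p_2-1),
\label{eq:main}\\
\lim_{N\to\infty}\mathcal D_N(0)&=\frac2\pi .\label{eq:main-density}
\end{align}
In \eqref{eq:main} the coefficient of the delta function converges for every $p_1\in(0,1)$ and in
$L^1(0,1)$.
\end{theorem}

\begin{remark}
For $d=\bar c$ one has $\rho=|c|^2$ and $a+b=|c|^2(p_1/p_2+p_2/p_1)$, and the statement is
\cite[Theorem~1.1]{DF}. For general $d$ it is \cite[Corollary~1.3]{DF}. The proof below is the same
in both cases.
\end{remark}

\medskip\noindent\textit{Discussion of the method and of earlier work.}
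The only previous proof we know of is that of \cite{DF}. We share its starting point, Fyodorov's
Kac--Rice formula for eigenpairs \cite{Fy}, and its use of the Wronskian identity for the
normalization. The work lies in between, in finding the conditional second moment of the derivative
of the characteristic polynomial. In \cite{DF} this takes a Berezin integral, two
Hubbard--Stratonovich transformations, the differentiation of a $4N\times4N$ determinant, and an
integration over the overlap $v_1^*v_2$. The result is an integral over $\C^2$, whose limit is found
by Laplace's method with separate estimates near the boundary.

We use instead a symmetry that is special to $z=0$. There the eigenvector equation is preserved by
$(G_1,G_2)\mapsto(V^*G_1U,\,U^*G_2V)$, with $v_1$ and $v_2$ rotated by two \emph{different} unitary
matrices. Both can therefore be turned into multiples of the first basis vector. The derivative of
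the characteristic polynomial is not invariant, but it is real-linear in $W=V^*U$, so the average
over $W$ is immediate. What remains is the second moment of one $N\times N$ determinant, which is a
count of minors.

The individual tools are known. Integration formulas over eigenpairs, with the eigenvector rotated
to a basis vector, appear in \cite{EKS,ABBCS}. Recently Han \cite{Han} used a Kac--Rice formula and
Gaussian conditioning to study block masses in band matrices whose nonzero blocks are all centred
Gaussian. The two-sided rotation underlies the generalized Schur decomposition for a product of two
Ginibre matrices \cite{Os,AB}, where truncated Bessel series also occur. Computing the second moment
of a determinant from the orthogonality of its monomials is a classical device, see \cite{GG}. Our
contribution is their combination in Section~\ref{sec:implementation} and the resulting closed
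formula \eqref{eq:exact}.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:finite} computes $f_N(0,\cdot)$ exactly, and Section~\ref{sec:limit} deduces
Theorem~\ref{thm:main}. Section~\ref{sec:extensive}, which is not needed for the theorem, treats
couplings of order $\sqrt N$. The Kac--Rice formula, which \cite{DF} quote from \cite{Fy}, is proved
in the Appendix. Thus we rely only on the change of variables formula and on standard identities for
Bessel functions.

\section{Exact formula for the averaged JPD at finite $N$}\label{sec:finite}

\subsection{Strategy: conditioning on an eigenpair}\label{sec:strategy}

Let $\chi(w)=\det(X-w)$. For $v_1,v_2\ne0$, let $\varphi_v$ be the density of the Gaussian vector
$Xv$. Let $d\mu(v)=\delta(\|v\|^2-1)\,dv$, where $dv$ is Lebesgue measure on $\C^{2N}$.

\begin{lemma}[Kac--Rice formula, cf.\ {\cite[Theorem~1.1]{Fy}}]\label{lem:KR}
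If $\Phi(z,v)\ge0$ is measurable and does not depend on the phase of $v$, then
\[
\E\sum_{k=1}^{2N}\Phi(z_k,v(k))=\frac1\pi\int_\C\int\Phi(z,v)\,\varphi_v(zv)\,
\E\big[\,|\chi'(z)|^2\,\big|\,Xv=zv\big]\,d\mu(v)\,d^2z .
\]
\end{lemma}

Write $v_1=\sqrt{p_1}\,Ue_1$ and $v_2=\sqrt{p_2}\,Ve_1$ with $U,V$ unitary. By polar coordinates in
each copy of $\C^N$, integration against $\mu$ is integration against
\begin{equation}\label{eq:polar}
\frac{\pi^{2N}}{(N-1)!^2}\,(p_1p_2)^{N-1}\,dp_1\,dU\,dV,
\end{equation}
where $dU,dV$ are Haar probability measures. Set
\[
A=V^*G_1U,\qquad B=U^*G_2V,\qquad W=V^*U,\qquad
\alpha=-c\sqrt{p_2/p_1},\qquad \beta=-d\sqrt{p_1/p_2},
\]
so that $|\alpha|^2=a$, $|\beta|^2=b$ and $\alpha\beta=cd$. For fixed $U,V$, the matrices $A,B$ are
again independent Ginibre matrices. The condition $Xv=zv$ just prescribes their first columns:
\begin{equation}\label{eq:columns}
Ae_1=\alpha e_1+zWe_1,\qquad Be_1=\beta e_1+zW^*e_1 .
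\end{equation}
With these values, $\varphi_v(zv)=\pi^{-2N}(p_1p_2)^{-N}e^{-\|Ae_1\|^2-\|Be_1\|^2}$. Also, since the
off-diagonal blocks of $X$ are scalar, $\chi(w)=\det\big((G_2-w)(G_1-w)-cd\big)$. Conjugating by $U$
gives
\begin{equation}\label{eq:chi}
\chi(w)=h(A-wW,\,B-wW^*),\qquad h(A,B):=\det(BA-cd)=\det(AB-cd).
\end{equation}
Lemma~\ref{lem:KR} and \eqref{eq:polar} now yield
\begin{equation}\label{eq:f}
f_N(z,p_1)=\frac{1}{\pi\,(N-1)!^2\,p_1p_2}\;\E\Big[e^{-\|Ae_1\|^2-\|Be_1\|^2}\,|\chi'(z)|^2\Big].
\end{equation}
In this expectation $W$ is Haar distributed, the first columns of $A,B$ are given by
\eqref{eq:columns}, and their other entries are independent standard Gaussians, independent of $W$.

The Gaussian average of $|\chi'(z)|^2$ is a polynomial in $z,\alpha,\beta,W$ and their conjugates,
and the exponential in \eqref{eq:f} is at most $e^{2|z|^2-(a+b)/2}$. Hence $f_N$ is continuous. For
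bounded $z$ it is at most $C_Ne^{-(a+b)/3}/(p_1p_2)$, which is integrable in $p_1$, so $\mathcal D_N$
is continuous too.

\subsection{Implementation at the origin}\label{sec:implementation}

\begin{theorem}\label{thm:exact}
For every $N\ge1$ and $p_1\in(0,1)$,
\begin{equation}\label{eq:exact}
f_N(0,p_1)=\frac{e^{-a-b}}{\pi\,p_1p_2}\sum_{j=0}^{N-1}\Big(1-\frac jN\Big)(a+b+2j)\,
\frac{\rho^{2j}}{j!^2}.
\end{equation}
\end{theorem}

\begin{proof}
At $z=0$ we have $Ae_1=\alpha e_1$ and $Be_1=\beta e_1$. So $A,B,W$ are independent, and the
exponential in \eqref{eq:f} equals $e^{-a-b}$. It remains to compute $\E|\chi'(0)|^2$.

\smallskip\noindent\emph{The average over $W$.}
By \eqref{eq:chi}, $-\chi'(0)=L_1(W)+L_2(W^*)$, where the complex-linear forms $L_1,L_2$ are the two
partial differentials of $h$ at $(A,B)$. The substitution $W\mapsto iW$ preserves the Haar measure
and changes the sign of $L_1(W)\overline{L_2(W^*)}$. Therefore
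\begin{equation}\label{eq:split}
\E|\chi'(0)|^2=\E|L_1(W)|^2+\E|L_2(W^*)|^2 .
\end{equation}
Since $\alpha\beta=cd$, the first column of $M=BA-cd$ vanishes. When we differentiate the determinant
column by column, only one term survives:
\[
L_1(W)=\frac{d}{dt}\det(M+tBW)\Big|_{t=0}=\det\big[BWe_1,\,Me_2,\dots,Me_N\big].
\]
This is linear in $We_1$, a vector with covariance $\one_N/N$. Its second moment is thus unchanged if
we replace $We_1$ by $g/\sqrt N$, with $g$ an independent standard Gaussian vector. The matrix
$G=[g,Ae_2,\dots,Ae_N]$ is then a Ginibre matrix independent of $B$, and
\begin{equation}\label{eq:L1}
\E|L_1(W)|^2=\frac1N\,\E\,|\det(BG-cd\,Q)|^2,\qquad Q=\operatorname{diag}(0,1,\dots,1).
\end{equation}

\smallskip\noindent\emph{The count of minors.}
Expand in principal minors of $BG$ and apply the Cauchy--Binet formula:
\[
\det(BG-cd\,Q)=\sum_{S\ni1}\ \sum_{|T|=|S|}(-cd)^{N-|S|}\det B_{S,T}\,\det G_{T,S},
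\qquad S,T\subset\{1,\dots,N\}.
\]
The square-free monomials in independent standard Gaussians are orthonormal. Hence distinct minors of
$G$ are orthogonal, and a $k\times k$ minor has second moment $k!$. Put $|S|=N-j$. There are
$\binom{N-1}{j}$ choices of $S\ni1$, and for each of them the sets $T$ are of two kinds.
\begin{itemize}
\item There are $\binom{N-1}{j}$ sets $T\ni1$. The first column of $B_{S,T}$ is then $\beta e_1$, so
$\E|\det B_{S,T}|^2=b\,(N-1-j)!$.
\item There are $\binom{N-1}{j-1}$ sets $T\not\ni1$ (none if $j=0$). All entries of $B_{S,T}$ are then
Gaussian, so $\E|\det B_{S,T}|^2=(N-j)!$.
\end{itemize}
These add up to $\sum_T\E|\det B_{S,T}|^2=(b+j)\,(N-1)!/j!$. By \eqref{eq:L1},
\begin{align*}
\E|L_1(W)|^2&=\frac1N\sum_{j=0}^{N-1}\rho^{2j}\binom{N-1}{j}(N-j)!\;(b+j)\frac{(N-1)!}{j!}\\
&=(N-1)!^2\sum_{j=0}^{N-1}\Big(1-\frac jN\Big)(b+j)\,\frac{\rho^{2j}}{j!^2}.
\end{align*}
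The function $h$ is symmetric in $A,B$, and $W^*$ is Haar distributed. So $\E|L_2(W^*)|^2$ is the same
sum with $a$ in place of $b$. Inserting \eqref{eq:split} into \eqref{eq:f} gives \eqref{eq:exact}.
\end{proof}

\section{The large-$N$ limit}

In this section every Bessel function is evaluated at $2\rho$. We use the standard formulas
\cite[10.25.2, 10.32.9, 10.28.2]{DLMF}
\begin{gather}
I_0=\sum_{j\ge0}\frac{\rho^{2j}}{j!^2},\qquad \rho I_1=\sum_{j\ge0}j\,\frac{\rho^{2j}}{j!^2},
\label{eq:series}\\
2K_n=\int_{\mathbb R}e^{-2\rho\cosh t}\cosh(nt)\,dt,\qquad 2\rho\,(I_0K_1+I_1K_0)=1 .
\label{eq:wronskian}
\end{gather}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:limit}

The terms of \eqref{eq:exact} are positive and increase with $N$. By \eqref{eq:series},
\[
f_N(0,p_1)\ \uparrow\ f_\infty(p_1):=\frac{e^{-a-b}}{\pi\,p_1p_2}\big[(a+b)I_0+2\rho I_1\big].
\]
Substitute $b=\rho e^{t}$, so that $a=\rho e^{-t}$ and $dt=dp_1/(p_1p_2)$. Monotone convergence and
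\eqref{eq:wronskian} give
\[
\mathcal D_N(0)\ \uparrow\ \frac{2\rho}{\pi}\int_{\mathbb R}e^{-2\rho\cosh t}\,(I_0\cosh t+I_1)\,dt
=\frac{4\rho}{\pi}\,(I_0K_1+I_1K_0)=\frac2\pi .
\]
This is \eqref{eq:main-density}. It follows that $f_N(0,\cdot)/\mathcal D_N(0)\to\frac\pi2f_\infty$
pointwise and in $L^1(0,1)$, which is \eqref{eq:main}.\qed

\subsection{Extensive coupling}\label{sec:extensive}

For $\tilde\rho\ne1$ the next statement is proved in \cite[Section~3.2]{DF} by a second application
of Laplace's method, which leaves out the critical value. Formula \eqref{eq:exact} covers all values
at once. We write $x_+=\max(x,0)$.

\begin{corollary}
Let $c,d$ depend on $N$ so that $\rho/N\to\tilde\rho\in(0,\infty)$. Then
$\mathcal D_N(0)\to\frac2\pi(1-\tilde\rho)_+$.
\end{corollary}

\begin{proof}
Integrating \eqref{eq:exact} with the substitution above gives
\[
\mathcal D_N(0)=\frac2\pi\sum_{j\ge0}\Big(1-\frac jN\Big)_+w_j,\qquad
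w_j=2(\rho K_1+jK_0)\frac{\rho^{2j}}{j!^2}.
\]
Shifting the index in \eqref{eq:series}, we get $\sum_j j^2\rho^{2j}/j!^2=\rho^2I_0$ and
$\sum_j j^3\rho^{2j}/j!^2=\rho^2(I_0+\rho I_1)$. With \eqref{eq:wronskian} this gives
\[
\sum_jw_j=1,\qquad \sum_jj\,w_j=2\rho^2(I_0K_0+I_1K_1),\qquad \sum_jj^2w_j=\rho^2(1+2I_0K_0).
\]
As $\rho\to\infty$ we have $I_nK_n\sim1/(4\rho)$ \cite[10.40.6]{DLMF}, so
$\sum_j(j/\rho-1)^2w_j\to0$. Thus $j/N\to\tilde\rho$ in probability under the weights $w_j$. The claim
follows because $(1-x)_+$ is bounded and continuous on $[0,\infty)$.
\end{proof}

\appendix

\section{Proof of the Kac--Rice formula}

We prove Lemma~\ref{lem:KR} by the usual change of variables.

The spectrum of $X$ is almost surely simple. Indeed, the discriminant of $\chi$ is a polynomial in
the entries of $G_1,G_2$, and it is nonzero when these are diagonal with widely separated entries.
Both halves $v_1,v_2$ of an eigenvector are nonzero, since $cd\neq0$. Conjugating $G_1,G_2$ by one
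independent Haar unitary does not change their law, so almost surely the first coordinates of $v_1$
and $v_2$ are nonzero as well. We may therefore normalize eigenvectors as $v=(1,x)$ with
$x\in\C^{2N-1}$, where the first coordinate $s$ of $v_2$ is nonzero. Extend $\Phi$ by
$\Phi(z,\lambda v)=\Phi(z,v)$ for $\lambda\in\C\setminus\{0\}$.

Let $y\in\C^{2N}$ consist of the first columns of $G_1$ and $G_2$, let $\gamma$ be its density, and
let $H$ denote the remaining entries. The vector $F=(X-z)v$ is affine in $y$, with
$\det\partial_yF=s^N$. For fixed $H$, the equation $F=0$ thus defines a holomorphic map
$y=\Gamma_H(z,x)$ on $\{s\ne0\}$, and the preimages of $y$ are the eigenpairs of $X$. When $F=0$,
\[
\chi(w)=(z-w)\det\big[v,(X-w)e_2,\dots,(X-w)e_{2N}\big],
\]
and so $\chi'(z)=\det\partial_{(z,x)}F$. By implicit differentiation, the real Jacobian of $\Gamma_H$
is $|s|^{-2N}|\chi'(z)|^2$. The change of variables formula with multiplicities
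\cite[Section~3.3]{EG} gives
\[
\E\Big[\sum_k\Phi(z_k,v(k))\,\Big|\,H\Big]
=\iint\Phi(z,v)\,|\chi'(z)|^2\,|s|^{-2N}\gamma\big(\Gamma_H(z,x)\big)\,dx\,d^2z ,
\]
where $\chi$ is evaluated with $y=\Gamma_H(z,x)$.

For fixed $(z,x)$, the factor $|s|^{-2N}\gamma(\Gamma_H(z,x))$ is the conditional density of $F$ at
$0$, given $H$. Averaging over $H$ and using Bayes' formula, we obtain
\[
\E\sum_k\Phi(z_k,v(k))=\iint(\Phi\Psi)\big(z,(1,x)\big)\,dx\,d^2z,\qquad
\Psi(z,v)=\varphi_v(zv)\,\E\big[|\chi'(z)|^2\,\big|\,Xv=zv\big].
\]
Finally, $\Psi(z,\lambda v)=|\lambda|^{-4N}\Psi(z,v)$. In the coordinates $v=\lambda(1,x)$ we have
$dv=|\lambda|^{4N-2}d^2\lambda\,dx$, and $\int_\C|\lambda|^{-2}\delta(r|\lambda|^2-1)\,d^2\lambda=\pi$
for every $r>0$. Hence $\int\Phi\Psi\,d\mu=\pi\int(\Phi\Psi)(z,(1,x))\,dx$, which proves the
lemma.\qed

\end{document}
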